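\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\QQ{\overline{\mathbb Q}}
\newcommand{\e}{\varepsilon}
\renewcommand{\l}{\lambda}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}

\title{Arithmetic degree detects Zariski dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dominant rational self-map $g$ of an affine variety over $\QQ$, we construct a fiberwise birational extension $f$ with the same invariant rational functions and with the following property: the $g$-orbit of a point is Zariski dense if and only if some point above it has arithmetic degree equal to the first dynamical degree of $f$. Matsuzawa and Xie showed that arithmetic degrees come arbitrarily close to the first dynamical degree, and asked whether this value is attained. It follows from our theorem that a positive answer for maps without non-constant invariant functions would imply the Zariski dense orbit conjecture over $\QQ$ in every dimension. It also follows that, even for such maps, the rational points of non-maximal arithmetic degree can be Zariski dense.
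\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a quasi-projective variety over $\QQ$. We write $X_f(\QQ)$ for the set of points whose forward orbit $O_f(x)$ stays in the domain of definition of $f$. Let $h\ge1$ be an ample Weil height on a projective closure of $X$. The upper arithmetic degree of $x\in X_f(\QQ)$ is
\[
\oa_f(x)=\limsup_{n\to\infty}h(f^n(x))^{1/n}.
\]
When the limit exists, it is called the arithmetic degree and denoted by $\alpha_f(x)$. Its geometric counterpart is the first dynamical degree $\l_1(f)=\lim_n\deg_1(f^n)^{1/n}$. Neither depends on the projective closure or on the polarization, and by \cite[Theorem 1.4]{Ma20} and \cite[Proposition 3.11]{JSXZ},
\begin{equation}\label{eq:upper}
\oa_f(x)\le\l_1(f)\qquad\text{for all }x\in X_f(\QQ).
\end{equation}
The Kawaguchi--Silverman conjecture \cite{Sil,KS} predicts that $\alpha_f(x)=\l_1(f)$ whenever $O_f(x)$ is Zariski dense. The existence of such orbits is the subject of another conjecture, which we state for quasi-projective varieties over $\QQ$.

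\begin{conjecture}[Zariski dense orbit conjecture \cite{Zh,MS,ABR}]\label{conj:zdo}
If $f$ has no non-constant invariant rational function, then some $x\in X_f(\QQ)$ has Zariski dense orbit.
\end{conjecture}

See \cite{Xie} for its history. Heights were used to produce dense orbits in \cite[Theorem 8.4]{JSXZ} and in \cite{MW}. The method rests on finding points of large arithmetic degree, and Matsuzawa and Xie proved that these always exist.

\begin{theorem}[{\cite[Theorem 3.1]{MX}}]\label{thm:MX}
For every $\e>0$, the points $x\in X_f(\QQ)$ for which $\alpha_f(x)$ exists and is at least $\l_1(f)-\e$ are Zariski dense in $X$.
\end{theorem}

They deduced Conjecture \ref{conj:zdo} for birational maps with $\l_3(f)<\l_1(f)$. Some restriction is needed for a direct argument of this kind, because a proper invariant subvariety may have the same first dynamical degree as $X$. They also asked whether $\e$ can be removed \cite[Question 3.4]{MX}, and observed that a family of maps could obstruct this. Excluding families leaves the following.

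\begin{question}\label{q:attain}
Suppose that $f$ has no non-constant invariant rational function. Is there a point $x\in X_f(\QQ)$ with $\alpha_f(x)=\l_1(f)$?
\end{question}

In this paper, we show that after passing to a suitable extension, the arithmetic degree gives a necessary and sufficient condition for an orbit to be Zariski dense. No assumption is made on the map or on its dynamical degrees.

\begin{theorem}\label{thm:main}
Let $B$ be an affine variety of dimension $m\ge1$ over $\QQ$, and let $g\colon B\dashrightarrow B$ be a dominant rational map. Put $X=B\times\A^{4m+20}$ and let $\pi\colon X\to B$ be the projection. There is a dominant rational map $f\colon X\dashrightarrow X$, satisfying $\pi\circ f=g\circ\pi$ and birational on the fibers of $\pi$, with the following properties.
\begin{enumerate}
\item Every $f$-invariant rational function is the pull-back of a $g$-invariant one.
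\item If $b\in B_g(\QQ)$ has Zariski dense orbit, then the points $x\in X_f(\QQ)$ above $b$ with $\alpha_f(x)=\l_1(f)$ are Zariski dense in $\pi^{-1}(b)$.
\item For every proper closed subset $Z\subset B$ there is $\l_Z<\l_1(f)$ such that $\oa_f(x)\le\l_Z$ for all $x\in X_f(\QQ)$ with $O_g(\pi(x))\subset Z$.
\end{enumerate}
In particular, for $b\in B_g(\QQ)$, the orbit $O_g(b)$ is Zariski dense if and only if $\alpha_f(x)=\l_1(f)$ for some $x\in X_f(\QQ)$ above $b$.
\end{theorem}

\begin{remark}
The map $f$ is explicit, and it is birational if $g$ is. The points in (2) can be taken in $\{b\}\times\Z^{4m+20}$. We do not assume that the orbit of $b$ is generic, so no case of the dynamical Mordell--Lang conjecture is needed.
\end{remark}

Thus the last $\e$ in Theorem \ref{thm:MX} contains the whole Zariski dense orbit conjecture.

\begin{corollary}\label{cor:zdo}
A positive answer to Question \ref{q:attain} implies Conjecture \ref{conj:zdo} for all dominant rational maps. A positive answer for birational maps implies Conjecture \ref{conj:zdo} for all birational maps.
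\end{corollary}

\begin{proof}
Let $g$ have no non-constant invariant function. Restrict it to a non-empty affine open subset and take $f$ as in Theorem \ref{thm:main}. By (1), Question \ref{q:attain} applies to $f$. By (3), a point with $\alpha_f(x)=\l_1(f)$ lies above a point with Zariski dense orbit.
\end{proof}

Conversely, Conjecture \ref{conj:zdo} and the Kawaguchi--Silverman conjecture together give a positive answer to Question \ref{q:attain}. Corollary \ref{cor:equiv} below is an unconditional reformulation of Conjecture \ref{conj:zdo} in terms of arithmetic degrees. We stress that we prove neither of the two conjectures.

For a surjective endomorphism of a projective variety, the sAND conjecture \cite{MMSZ} predicts that the points of bounded degree with $\alpha_f(x)<\l_1(f)$ are not Zariski dense. Its analogue for rational maps is false, even in the absence of invariant functions.

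\begin{corollary}\label{cor:sand}
There is a dominant rational map $f\colon\A^{30}\dashrightarrow\A^{30}$ over $\Q$, without non-constant invariant rational functions, such that for every $\e>0$ the $\Q$-points $x$ with well-defined orbit and
\[
\l_1(f)-\e<\oa_f(x)<\l_1(f)
\]
are Zariski dense.
\end{corollary}

The closest earlier work is that of Lesieutre and Satriano \cite{LS}. They used surface maps of Bedford--Kim and McMullen, whose dynamical degree drops at infinitely many parameters of a family, to obtain a map with infinitely many arithmetic degrees. A map over $\operatorname{Spec}\Z$ whose dynamical degree drops at every prime is recalled in \cite[Section 3]{MX}. In our construction the parameter moves under an arbitrary map, the drop occurs along every proper closed subset, and we determine the growth of the heights themselves.

\medskip
\noindent{\bf Idea of the proof.}

The fiber map is polynomial except for one term, which has a pole along a coordinate hyperplane $s=0$. Let $s_n$ be the value of $s$ at $f^n(x)$. If $s_j$ is very small at a place $v$, the orbit is thrown close to infinity at $v$, in a direction that encodes the base point $b_j=g^j(b)$. From then on, the leading terms of the coordinates at $v$ run a program which evaluates all integer polynomials at $b_j$, one after another. Each time a value is zero, the orbit escapes a little more slowly.

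After $k$ steps the zero of $s_j$ has become a pole, with its order multiplied by a number $e_k$ depending on $b_j$. By the product formula, $s_n$ has as many zeros as poles. This gives, up to a small error,
\[
h(s_n)=\sum_{j<n}e_{n-j}\,h(s_j).
\]
If the base orbit satisfies a polynomial relation, the coefficients are smaller than the generic ones for every $j$, and the growth rate drops. If the base orbit is dense, each relation holds only on a set of times of density zero, and the growth rate is maximal.

Several ingredients are borrowed. The program is a register machine with equality tests in the sense of Minsky \cite{Min} and Blum--Shub--Smale \cite{BSS}. Computing growth by balancing zeros against poles is Halburd's method \cite{Hal}, and an equation $\sum e_k\l^{-k}=1$ for a dynamical degree appears in Bell--Diller--Jonsson \cite{BDJ}. We rule out invariant functions by means of a fixed point with independent multipliers, in the spirit of \cite{ABR}.

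\medskip
\noindent{\bf Convention.}
\begin{itemize}
\item A variety is irreducible and reduced.
\item For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. The norm $\|\cdot\|_v$ is the maximum norm, and $\log^+=\max\{\log,0\}$.
\item For a vector $y$ with entries in $K$, we put $h(y)=\sum_vn_v\log^+\|y\|_v$. For $s\in K^\times$ the product formula gives $h(s)=h(s^{-1})$.
\end{itemize}

\section{A recursion attached to an orbit}\label{sec:rec}

Fix $B$ and $g$ as in Theorem \ref{thm:main}, and a dominant morphism $\beta\colon B\to\A^m$. In this section, we attach to each $b\in B_g(\QQ)$ a sequence of integers whose growth rate tells whether $O_g(b)$ is Zariski dense.

\subsection*{Enumeration of polynomials}
Put $q=m+2$ and $N=2m+8$. We name the coordinates of $\A^N$ as follows:
\[
r=(a,c,c',\gamma,\sigma_0,\dots,\sigma_{q-1},u,w,T_1,\dots,T_m).
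\]
Consider the $q$ operations
\begin{gather*}
F_i(u,w)=(T_{i+1}u,w)\quad(0\le i<m),\\
F_m(u,w)=(1,w+u),\qquad F_{m+1}(u,w)=(1,w-u).
\end{gather*}
Define three polynomial self-maps of $\A^N$ by the following simultaneous substitutions, where coordinates not mentioned are unchanged:
\begin{align*}
\Psi_1:&\quad c\leftarrow c-1,\quad c'\leftarrow c'+\sigma_{q-1},\quad \gamma\leftarrow0,\quad
\sigma\leftarrow(\sigma_{q-1},\sigma_0,\dots,\sigma_{q-2});\\
\Psi_2:&\quad c\leftarrow c',\quad c'\leftarrow0,\quad\gamma\leftarrow1,\quad\sigma\leftarrow(1,0,\dots,0),\\
&\quad (u,w)\leftarrow\textstyle\sum_i\sigma_iF_i(u,w);\\
\Psi_3:&\quad a\leftarrow a+1,\quad c\leftarrow a+1,\quad(u,w)\leftarrow(1,0).
\end{align*}
We combine them into one polynomial map with integer coefficients:
\[
\Psi(r,\chi)=(1-\chi)\Psi_1(r)+\chi(1-\gamma)\Psi_2(r)+\chi\gamma\,\Psi_3(r).
\]
Let $\delta(z)=1$ if $z=0$, and $\delta(z)=0$ otherwise. Write $T=(T_1,\dots,T_m)$. Let $r_1\in\Z[T]^N$ be the vector whose last $m$ entries are $T$, with $\gamma=\sigma_0=u=1$, and with all other entries zero. Define
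\[
r_{k+1}=\Psi(r_k,\delta(c_k))\qquad(k\ge1),
\]
where $c_k$ is the $c$-entry of $r_k$. Similarly, $w_k$ denotes the $w$-entry of $r_k$.

\begin{lemma}\label{lem:machine}
Each $c_k$ is an integer, and every non-zero $P\in\Z[T]$ is equal to some $w_k$. Moreover $h(r_k(\xi))\le k\,h(\xi)+\log k$ for all $\xi\in\QQ^m$.
\end{lemma}

\begin{proof}
The rule is to apply $\Psi_1$ if $c\ne0$, to apply $\Psi_2$ if $c=\gamma=0$, and to apply $\Psi_3$ if $c=0$ and $\gamma=1$. The map $\Psi_3$ loads the next positive integer $a$ into $c$ and resets $(u,w)$. Repeated application of $\Psi_1$ divides $c$ by $q$: the quotient is stored in $c'$, and the remainder is the index $i$ with $\sigma_i=1$. Then $\Psi_2$ applies $F_i$ and moves the quotient into $c$. This continues until the quotient is zero.

Thus, for $a=1,2,\dots$, we apply to $(u,w)=(1,0)$ the operations indexed by the digits of $a$ in base $q$, starting from the lowest digit. A non-zero $P$ is a sum of signed monomials, so it is produced by a word ending in $F_m$ or $F_{m+1}$. Such a word is the string of digits of a positive integer.

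Finally, each entry of $r_k$ is a sum of at most $k$ signed monomials of degree at most $k$. This gives the height bound.
\end{proof}

\subsection*{A rational model}
Let $t$ be one more variable, and put
\begin{equation}\label{eq:MQ}
M(t,r)=\Psi\Bigl(r,\frac{t^3}{t^3+c^3}\Bigr),\qquad Q(t,r)=(t+w)(t^3+c^3).
\end{equation}
Since $\Psi$ has degree one in $\chi$, the vector $Q\cdot(1,t,M)$ has entries in $\Z[t,r]$. Fix an integer $D$ such that
\[
D\ge10,\qquad D\ge\l_1(g)+2,\qquad D\ge\deg\bigl(Q\cdot(1,t,M)\bigr),
\]
and put $E=D+3$.

\begin{definition}
For $\xi\in\QQ^m$, or for $\xi=T$, put
\begin{gather*}
\e_k(\xi)=3\delta(c_k)+\delta(w_k(\xi)),\\
e_1(\xi)=E,\qquad e_{k+1}(\xi)=De_k(\xi)-\e_k(\xi).
\end{gather*}
We write $e_k=e_k(T)$. For $b\in B_g(\QQ)$, put $\beta_j=\beta(g^j(b))$ and define
\[
d_0(b)=1,\qquad d_n(b)=\sum_{j=0}^{n-1}e_{n-j}(\beta_j)\,d_j(b)\quad(n\ge1).
\]
Let $d_n^{\rm gen}$ be the sequence defined in the same way with $e_{n-j}$ in place of $e_{n-j}(\beta_j)$.
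\end{definition}

We have $e_k(\xi)=D^{k-1}\bigl(E-\sum_{i<k}\e_i(\xi)D^{-i}\bigr)$ and $0\le\e_i(T)\le\e_i(\xi)\le4$. Hence
\begin{equation}\label{eq:e}
(D+2)D^{k-1}\le e_k(\xi)\le e_k\le(D+3)D^{k-1}.
\end{equation}
In particular, $d_n(b)$ is increasing in $n$, and
\begin{equation}\label{eq:dlow}
d_n(b)\ge(D+2)(2D+2)^{n-1}\ge\tfrac12(2D)^n\qquad(n\ge1).
\end{equation}
By \eqref{eq:e}, there is a unique real number $\l>D$ with
\[
\sum_{k\ge1}e_k\l^{-k}=1.
\]
The series $\sum_nd_n^{\rm gen}z^n=(1-\sum_ke_kz^k)^{-1}$ has radius of convergence $1/\l$, so
\begin{equation}\label{eq:gen}
\limsup_{L\to\infty}(d_L^{\rm gen})^{1/L}=\l.
\end{equation}
Let $V_L\subset B$ be the union of the zero sets of the functions $w_k\circ\beta$ with $k\le L$ and $w_k\ne0$. It is a proper closed subset because $\beta$ is dominant.

\begin{proposition}\label{prop:d}
Let $b\in B_g(\QQ)$.
\begin{enumerate}
\item We have $d_n(b)\le\l^n$ for all $n$.
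\item For each proper closed $Z\subset B$ there is $\l_Z<\l$, independent of $b$, such that $d_n(b)\le\l_Z^n$ for all $n$ if $O_g(b)\subset Z$.
\item If $\{j\mid g^j(b)\in V_L\}$ has density zero, then
\[
\liminf_{n\to\infty}d_n(b)^{1/n}\ge(d_L^{\rm gen})^{1/L}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from $e_k(\beta_j)\le e_k$ by induction.

For (2), note that $\dim Z<m$, so a non-zero polynomial over $\QQ$ vanishes on $\beta(Z)$. Multiplying its Galois conjugates and clearing denominators, we may take it in $\Z[T]$. It equals $w_L$ for some $L$ by Lemma \ref{lem:machine}. If $O_g(b)\subset Z$, then $\e_L(\beta_j)=\e_L(T)+1$ for all $j$. Hence $e_k(\beta_j)\le e'_k$, where $e'_k=e_k$ for $k\le L$ and $e'_k=e_k-D^{k-L-1}$ for $k>L$. Since $\sum e'_k\l^{-k}<1$, there is $\l_Z\in(D,\l)$ with $\sum e'_k\l_Z^{-k}\le1$. We conclude by induction.

For (3), suppose that $g^j(b)\notin V_L$ for $i\le j<i+L$. Then $e_k(\beta_j)=e_k$ for these $j$ and all $k\le L$. Keeping only the terms with $j\ge i$ in the recursion, we get $d_{i+k}(b)\ge d_k^{\rm gen}d_i(b)$ for $k\le L$. Now divide the non-negative integers into consecutive blocks of length $L$. Apart from a set of blocks of density zero, $d_n(b)$ is multiplied by at least $d_L^{\rm gen}$ across each block. Across the remaining blocks it does not decrease.
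\end{proof}

To apply (3), we use the weak dynamical Mordell--Lang theorem (see \cite{BGT,BHS}). We recall the short proof of the case we need.

\begin{lemma}\label{lem:wdml}
If $O_g(b)$ is Zariski dense and $V\subset B$ is a proper closed subset, then $S_V=\{j\mid g^j(b)\in V\}$ has density zero.
\end{lemma}

\begin{proof}
Otherwise, choose a proper closed $V$ minimal among those for which $S_V$ has positive upper density. It is irreducible. By the pigeonhole principle, there is $l\ge1$ such that $S=\{j\in S_V\mid j+l\in S_V\}$ has positive upper density. By minimality, the points $g^j(b)$ with $j\in S$ are Zariski dense in $V$. So $g^l$ maps $V$ into $V$ wherever it is defined, and $S_V$ contains an infinite arithmetic progression of difference $l$. Then the closure of $O_g(b)$ has dimension at most $\dim V$, a contradiction.
\end{proof}

\section{Construction of the extension}\label{sec:constr}

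Let $s$ be the first coordinate of $y\in\A^{N+2}$. When $s\ne0$, we write $y=s\cdot(1,t,r)$ with $r\in\A^N$. By the choice of $D$, the formula
\[
\Phi(y)=s^D\,Q(t,r)\cdot\bigl(1,t,M(t,r)\bigr)
\]
defines a homogeneous polynomial self-map of $\A^{N+2}$ of degree $D$ with integer coefficients. For $\xi\in\A^m$, put
\[
J(\xi,s)=s^{-E}(1-s)^2\cdot\bigl(1,s,r_1(\xi)\bigr).
\]
Note that $2(N+2)=4m+20$. On $X=B\times\A^{N+2}\times\A^{N+2}$ we define
\begin{equation}\label{eq:f}
f(b,y,z)=\bigl(g(b),\ \Phi(y)+J(\beta(b),s)+\ell(y)+\Delta z,\ y\bigr).
\end{equation}
Here $\ell$ is an affine map and $\Delta$ is a diagonal matrix with non-zero determinant. Both have integer coefficients and are chosen below. Since $z$ can be recovered from $b$ and $f(b,y,z)$, the map $f$ is birational on fibers. It is regular at $(b,y,z)$ exactly when $g$ is regular at $b$ and $s\ne0$.

\begin{proposition}\label{prop:inv}
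We can choose $\ell$ and $\Delta$ so that every $f$-invariant rational function is the pull-back of a $g$-invariant one.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of those $\rho\in\Q^\times$ for which $\psi\circ g=\rho\psi$ has a non-zero solution $\psi\in\QQ(B)$. Eigenfunctions with multiplicatively independent eigenvalues are algebraically independent, since their monomials have distinct eigenvalues. So $\Gamma$ has rank at most $m$, and only finitely many primes occur in its elements. Choose distinct primes $p_i,p'_i$ $(1\le i\le N+2)$ outside this finite set.

Put $o=(1,0,\dots,0)\in\A^{N+2}$ and
\begin{gather*}
\Lambda=\operatorname{diag}(p_i+p'_i),\qquad\Delta=\operatorname{diag}(-p_ip'_i),\\
\ell(y)=o-\Delta o-\Phi(o)+(\Lambda-d\Phi_o)(y-o).
\end{gather*}
As $J$ vanishes to second order at $s=1$, every fiber map sends $(o,o)$ to $(o,o)$, with differential $(y,z)\mapsto(\Lambda y+\Delta z,y)$. The eigenvalues are the $p_i$ and $p'_i$; call them $\rho_1,\dots,\rho_{2N+4}$. Take affine coordinates $x_1,\dots,x_{2N+4}$ over $\Q$, centered at $(o,o)$, that diagonalize the differential. Then $f^*$ acts on $\QQ(B)[[x_1,\dots,x_{2N+4}]]$ by $g^*$ on the coefficients and by
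\[
x_i\mapsto\rho_ix_i+(\text{terms of degree at least two}).
\]

Order monomials first by degree and then lexicographically. Taking lowest terms of numerator and denominator, each non-zero $\varphi\in\QQ(X)$ has a lowest term $\psi x^I$, with $\psi\in\QQ(B)^\times$ and $I\in\Z^{2N+4}$. The lowest term of $\varphi\circ f$ is $(\psi\circ g)\rho^Ix^I$. If $\varphi$ is invariant, then $\rho^{-I}\in\Gamma$. Hence $I=0$ and $\psi$ is $g$-invariant. If the invariant function $\varphi-\psi$ were non-zero, its lowest term would have a non-zero exponent, which we have just excluded. Thus $\varphi=\psi$.
\end{proof}

We fix such $\ell$ and $\Delta$ from now on.

\section{Height growth along orbits}\label{sec:height}

Fix an ample height $h_B\ge1$ on a projective closure of $B$, and use the height $h(b,y,z)=h_B(b)+h(y)+h(z)$ on $X$. In this section, we prove the following.

\begin{theorem}\label{thm:height}
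Let $b\in B_g(\QQ)$.
\begin{enumerate}
\item For every $x\in X_f(\QQ)$ above $b$, the ratio $h(f^n(x))/d_n(b)$ is bounded above.
\item The points $x\in\{b\}\times\Z^{2N+4}$ that belong to $X_f(\QQ)$, and for which this ratio is bounded below by a positive constant, are Zariski dense in $\pi^{-1}(b)$.
\end{enumerate}
\end{theorem}

Let $K$ be a number field over which all the data, including the point under consideration, are defined. Put $\beta_{-1}=0\in\A^m$.

We first bound the local sizes of the constants that occur. For a place $v$, and for $j\ge-1$ and $k\ge1$, put
\[
\kappa_v(j,k)=\iota_v+\log^+\|r_k(\beta_j)\|_v+\log^+|c_k|_v^{-1}+\log^+|w_k(\beta_j)|_v^{-1}.
\]
Here $\iota_v$ is $1$ for archimedean $v$ and $0$ otherwise, and each of the last two terms is omitted if the number in it is zero. Let $G=\l_1(g)+1<D$. By \eqref{eq:upper}, both $h_B(g^j(b))$ and $h(\beta_j)$ are at most a constant times $G^j$. By Lemma \ref{lem:machine} and the product formula, $\sum_vn_v\kappa_v(j,k)$ is at most a constant times $kG^{j+1}$. Therefore the numbers
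\[
\omega_v=\sum_{j\ge-1}\sum_{k\ge1}D^{-j-1}k^{-3}\kappa_v(j,k)
\]
satisfy
\begin{equation}\label{eq:omega}
\sum_vn_v\omega_v<\infty,\qquad\omega_v\ge\iota_v,\qquad\kappa_v(j,k)\le\omega_vD^{j+1}k^3.
\end{equation}

Let $x=(b,y_0,y_{-1})\in X(K)$. As long as the orbit is defined, write $f^j(x)=(g^j(b),y_j,y_{j-1})$, and let $s_j$ be the first coordinate of $y_j$. Fix $n\ge0$ and assume that $s_j\ne0$ for $0\le j<n$, so that $y_{-1},\dots,y_n$ are defined.

Fix a place $v$ and drop it from the notation for absolute values. Unless indicated by a subscript, the constants implied by $O(\cdot)$ depend only on $f$. Since $\Phi$, $\ell$ and $\Delta$ have integer coefficients, there is such a constant $C_0\ge0$ with
\begin{equation}\label{eq:C0}
\log^+\|\Phi(y)+\ell(y)+\Delta z\|\le D\log^+\|(y,z)\|+C_0\omega_v.
\end{equation}

\begin{lemma}\label{lem:local}
There is $C_1\ge1$, depending only on $f$, such that the following holds with
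\[
\theta=C_1(n+1)^4\omega_v.
\]
Let $-1\le j<n$, and let $\tau\in K^\times$ satisfy $\mu:=-\log|\tau|>\theta D^{j+1}$. Suppose that $\log^+\|y_j\|\le\mu$ and
\[
y_{j+1}=A\cdot\bigl(1,\tau,r_1(\beta_j)\bigr)+W,
\]
where $A$ is $\tau^{-E}$ or $\tau^{-E}(1-\tau)^2$, and $\log^+\|W\|\le D\mu+C_0\omega_v$. Then for $1\le k\le n-j$ we have $|s_{j+k}|\ge1$, and both $\log|s_{j+k}|$ and $\log\|y_{j+k}\|$ are equal to
\[
e_k(\beta_j)\,\mu+O(\theta D^{j+k}).
\]
\end{lemma}

\begin{proof}
Put $\eta=\omega_vD^{j+1}(n+1)^3$. Then $\mu>C_1(n+1)\eta$, and $\kappa_v(j,k)\le\eta$ for $k\le n+1$. We prove by induction on $k$ that $y_{j+k}=s\cdot(1,t,r)$ with
\begin{align}
\bigl|\log|s|-e_k(\beta_j)\mu\bigr|&\le C_2(D^k-1)\eta,\label{eq:ind1}\\
\log\bigl\|(t,r)-(\tau,r_k(\beta_j))\bigr\|&\le-3\mu+C_2k\eta.\label{eq:ind2}
\end{align}
We choose $C_2$ large compared with the implied constants below, which depend on neither $C_1$ nor $C_2$. We then choose $C_1$ large compared with $DC_2$.

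We use the following observation. Suppose that
\[
y=A'\cdot\bigl((1,\zeta')+U\bigr),\qquad\log^+\|\zeta'\|=O(\eta),\qquad\log\|U\|\le-3\mu+O(\eta).
\]
Dividing by the first coordinate, we get $y=s\cdot(1,\zeta)$ with
\begin{equation}\label{eq:normalize}
\log|s|=\log|A'|+O(\eta),\qquad\log\|\zeta-\zeta'\|\le-3\mu+O(\eta).
\end{equation}
Since $\log|A|=E\mu+O(\eta)$ and $E=D+3$, this applies with $U=W/A$ and proves the case $k=1$.

Assume \eqref{eq:ind1} and \eqref{eq:ind2} up to $k$. By the choice of $C_1$, the right side of \eqref{eq:ind2} is at most $-2\mu$. Using \eqref{eq:e}, we also get
\begin{equation}\label{eq:slarge}
\log|s|\ge D^k\mu,\qquad\log\|y_{j+k}\|=\log|s|+O(\eta).
\end{equation}
These give the assertion of the lemma for $k$. Suppose now that $k<n-j$.

We have $\log|t|=-\mu+O(\eta)$. The entries $c$ and $w$ of $r$ differ from $c_k$ and $w_k(\beta_j)$ by at most $|\tau|^2$. Put $\chi=t^3/(t^3+c^3)$. If $c_k\ne0$, then $\log|c_k|=O(\eta)$, so $c^3$ dominates $t^3$ and
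\[
\log|t^3+c^3|=O(\eta),\qquad\log|\chi|\le-3\mu+O(\eta).
\]
If $c_k=0$, then $|c|\le|\tau|^2$, so $t^3$ dominates $c^3$ and
\[
\log|t^3+c^3|=-3\mu+O(\eta),\qquad\log|1-\chi|\le-3\mu+O(\eta).
\]
In the same way, $\log|t+w|=-\delta(w_k(\beta_j))\mu+O(\eta)$. Thus in all cases
\[
\log|Q(t,r)|=-\e_k(\beta_j)\mu+O(\eta),\qquad\log|\chi-\delta(c_k)|\le-3\mu+O(\eta).
\]
On vectors of norm at most $e^{O(\eta)}$, the polynomial map $\Psi$ has Lipschitz constant $e^{O(\eta)}$. Hence
\begin{equation}\label{eq:Mclose}
\log\bigl\|(t,M(t,r))-(\tau,r_{k+1}(\beta_j))\bigr\|\le-3\mu+C_2k\eta+O(\eta).
\end{equation}

By \eqref{eq:f}, we have $y_{j+k+1}=A'\cdot(1,t,M(t,r))+W'$, where
\[
A'=s^DQ(t,r),\qquad W'=J(\beta_{j+k},s)+\ell(y_{j+k})+\Delta y_{j+k-1}.
\]
We claim that $\log\|W'\|\le\log|s|+O(\eta)$. For the first term, $|s|\ge1$ and \eqref{eq:omega} give
\[
\log^+\|J(\beta_{j+k},s)\|\le\omega_vD^{j+k+1}+O(\eta)\le D^k\mu+O(\eta).
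\]
For the third term, we have $\log^+\|y_{j+k-1}\|\le D^k\mu$. This holds by hypothesis if $k=1$, and for $k\ge2$ the previous step gives the bound $(D+5)D^{k-2}\mu$. The claim now follows from \eqref{eq:slarge}, which also bounds the second term.

Since $\e_k(\beta_j)\le4$, we obtain
\[
\log\|W'/A'\|\le-(D-1)\log|s|+4\mu+O(\eta)\le-3\mu+O(\eta).
\]
So \eqref{eq:normalize} applies. Together with \eqref{eq:Mclose}, it gives \eqref{eq:ind2} for $k+1$. It also gives
\[
\log|s_{j+k+1}|=D\log|s|-\e_k(\beta_j)\mu+O(\eta).
\]
This differs from $e_{k+1}(\beta_j)\mu$ by at most $C_2(D^{k+1}-D)\eta+O(\eta)$, which proves \eqref{eq:ind1} for $k+1$.
\end{proof}

For an integer $R\ge2$, let $\Sigma_R$ be the set of points $x=(b,y_0,y_{-1})$ such that both
\[
y_0-R^E\cdot\bigl(1,R^{-1},r_1(0)\bigr)\qquad\text{and}\qquad y_{-1}
\]
have integer entries in $[-R,R]$. This is a box of integer points in $\pi^{-1}(b)$, with $2R+1$ points on each side.

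\begin{proposition}\label{prop:renewal}
Assume as above that $s_j\ne0$ for $0\le j<n$. Then both $h(s_n)$ and $h(y_n)$ are equal to
\begin{equation}\label{eq:renewal}
\sum_{j=0}^{n-1}e_{n-j}(\beta_j)\,h(s_j)+O_x\bigl((n+1)^4E^n\bigr).
\end{equation}
If $x\in\Sigma_R$, then
\begin{equation}\label{eq:renewalR}
h(s_n)=e_{n+1}(0)\log R+\sum_{j=0}^{n-1}e_{n-j}(\beta_j)\,h(s_j)+O_b\bigl((n+1)^4E^n\bigr),
\end{equation}
where the implied constant is independent of $R$ and of $x\in\Sigma_R$.
\end{proposition}

\begin{proof}
Fix $v$ and let $\theta$ be as in Lemma \ref{lem:local}. Put
\[
\nu_j=\log^+\|(y_j,y_{j-1})\|,\qquad\mu_j=\log^+|s_j|^{-1}.
\]
We show that both $\log^+|s_n|$ and $\log^+\|y_n\|$ are equal to
\begin{equation}\label{eq:localrenewal}
\sum_{j=0}^{n-1}e_{n-j}(\beta_j)\,\mu_j+O\bigl((\nu_0+\theta)E^n\bigr).
\end{equation}

Let $i$ be the least index with $0\le i<n$ and $\mu_i>\nu_i+\theta D^{i+1}$. Put $i=n$ if there is none. For $j<i$, the estimates \eqref{eq:omega} and \eqref{eq:C0} give
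\[
\nu_{j+1}\le\max\{D\nu_j,E\mu_j\}+O(\omega_vD^{j+1})\le E\nu_j+O(\theta D^j).
\]
Since $D<E$, it follows that $\nu_j=O((\nu_0+\theta)E^j)$ for $j\le i$. The same bound holds for $\mu_j$ when $j<i$. By \eqref{eq:e}, the terms with $j<i$ in \eqref{eq:localrenewal} therefore add up to $O((\nu_0+\theta)E^n)$. This proves \eqref{eq:localrenewal} if $i=n$.

If $i<n$, Lemma \ref{lem:local} applies at time $i$ with $\tau=s_i$ and $W=\Phi(y_i)+\ell(y_i)+\Delta y_{i-1}$. It shows that $\mu_j=0$ for $i<j<n$. It also shows that $\log^+|s_n|$ and $\log^+\|y_n\|$ are both $e_{n-i}(\beta_i)\mu_i+O(\theta D^n)$. So \eqref{eq:localrenewal} holds in this case as well.

Now multiply \eqref{eq:localrenewal} by $n_v$ and sum over $v$. By the product formula, the $\mu_j$ add up to $h(s_j)$. By \eqref{eq:omega}, the $\theta$ add up to $O_b((n+1)^4)$. This proves \eqref{eq:renewal}.

Suppose that $x\in\Sigma_R$. At a finite place we have $\nu_0=0$. At an archimedean place we claim that
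\[
\log^+|s_n|=e_{n+1}(0)\log R+\sum_{j=0}^{n-1}e_{n-j}(\beta_j)\,\mu_j+O(\theta E^n).
\]
If $\log R>\theta$, this follows from Lemma \ref{lem:local} with $j=-1$ and $\tau=1/R$, all the $\mu_j$ being zero. If $\log R\le\theta$, then $\nu_0=O(\theta)$ and $e_{n+1}(0)\log R=O(\theta D^n)$, so it follows from \eqref{eq:localrenewal}. The archimedean weights $n_v$ add up to $1$, so summing over $v$ gives \eqref{eq:renewalR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Since $D\ge10$, we have
\begin{equation}\label{eq:small}
(n+1)^4E^n=O\bigl((3/4)^n(2D)^n\bigr).
\end{equation}
Put $\rho_n=h(s_n)/d_n(b)$. For each $n\ge1$, the positive numbers $e_{n-j}(\beta_j)d_j(b)/d_n(b)$ with $0\le j<n$ add up to $1$. Hence \eqref{eq:renewal} and \eqref{eq:dlow} give
\[
\rho_n\le\max_{j<n}\rho_j+O_x\bigl((3/4)^n\bigr),
\]
and $\rho_n$ is bounded above. By \eqref{eq:renewal} again, so is $h(y_n)/d_n(b)$. Since $d_{n-1}(b)\le d_n(b)$ and $h_B(g^n(b))=O_b(D^n)$, this proves (1).

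For (2), let $x\in\Sigma_R$ with $R$ large in terms of $f$ and $b$. We prove by induction on $n$ that $y_n$ is defined and
\begin{equation}\label{eq:fast}
h(s_n)\ge(2D)^n\log R.
\end{equation}
Suppose this is known for all $0\le j<n$. Then $s_j\ne0$ for these $j$, so $y_n$ is defined and \eqref{eq:renewalR} applies. By \eqref{eq:e}, its main terms are at least
\[
(D+2)\Bigl(D^n+\sum_{j=0}^{n-1}D^{n-j-1}(2D)^j\Bigr)\log R\ \ge\ \Bigl(1+\frac2D\Bigr)(2D)^n\log R.
\]
By \eqref{eq:small}, the error term is at most $\frac2D(2D)^n\log R$ for all $n$ once $R$ is large. This proves \eqref{eq:fast}. In particular, $x\in X_f(\QQ)$.

By \eqref{eq:fast} and \eqref{eq:small}, the error term in \eqref{eq:renewal} is at most $C(3/4)^nh(s_n)$ for some $C=C(x)$. Therefore
\[
\rho_n\ge\bigl(1+C(3/4)^n\bigr)^{-1}\min_{j<n}\rho_j\qquad(n\ge1).
\]
As $\rho_0>0$ and $\prod_n(1+C(3/4)^n)$ converges, $\rho_n$ is bounded below by a positive constant. Finally, a non-zero polynomial of degree at most $2R$ cannot vanish on $\Sigma_R$. So the union of the $\Sigma_R$ for large $R$ is Zariski dense in $\pi^{-1}(b)$.
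\end{proof}

\section{Application to Zariski dense orbits}

In this section, we prove Theorem \ref{thm:main} and its remaining consequences. We begin by computing the first dynamical degree.

\begin{proposition}\label{prop:lambda}
We have $\l_1(f)=\l$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:height}(1) and Proposition \ref{prop:d}(1), we have $\oa_f(x)\le\l$ for all $x\in X_f(\QQ)$. So $\l_1(f)\le\l$ by Theorem \ref{thm:MX}.

Let $L\ge1$. There is a point $b\in B_g(\QQ)$ whose orbit avoids $V_L$. This is due to Amerik \cite{Am}, and it is also contained in Theorem \ref{thm:MX} applied to $B\setminus V_L$. By Theorem \ref{thm:height}(2) and Proposition \ref{prop:d}(3), some $x$ above $b$ has $\oa_f(x)\ge(d_L^{\rm gen})^{1/L}$. Now \eqref{eq:upper} and \eqref{eq:gen} give $\l_1(f)\ge\l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (1) is Proposition \ref{prop:inv}. Assertion (3) follows from Theorem \ref{thm:height}(1), Proposition \ref{prop:d}(2) and Proposition \ref{prop:lambda}.

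Suppose that $O_g(b)$ is Zariski dense. By Lemma \ref{lem:wdml}, Proposition \ref{prop:d}(3) applies for every $L$. Together with \eqref{eq:gen} and Proposition \ref{prop:d}(1), it gives $\lim_nd_n(b)^{1/n}=\l$. For the points $x$ of Theorem \ref{thm:height}(2), the ratio $h(f^n(x))/d_n(b)$ lies between two positive constants. Hence $\alpha_f(x)$ exists and equals $\l=\l_1(f)$. This proves (2).
\end{proof}

\begin{corollary}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}
\item Conjecture \ref{conj:zdo} holds for all dominant rational self-maps of quasi-projective varieties over $\QQ$.
\item For every such map $\varphi\colon Y\dashrightarrow Y$ without non-constant invariant rational functions, there is $x\in Y_\varphi(\QQ)$ with
\[
\sup\bigl\{\oa_\varphi(x')\ \big|\ x'\in\overline{O_\varphi(x)}\cap Y_\varphi(\QQ)\bigr\}=\l_1(\varphi).
\]
\end{enumerate}
\end{corollary}

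\begin{proof}
That (1) implies (2) follows from Theorem \ref{thm:MX} and \eqref{eq:upper}.

Assume (2), and let $g$ have no non-constant invariant function. After restricting $g$ to an affine open subset $B$, take $f$ as in Theorem \ref{thm:main}, and let $x$ be given by (2) for $f$. Let $Z$ be the closure of $O_g(\pi(x))$. For every $x'\in\overline{O_f(x)}\cap X_f(\QQ)$ we have $O_g(\pi(x'))\subset Z$. If $Z\ne B$, the supremum would be at most $\l_Z<\l_1(f)$. So $Z=B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sand}]
Take $B=\A^2$, $g(T_1,T_2)=(T_1^2,T_2^2)$ and $\beta=\mathrm{id}$. Then $f$ is a self-map of $\A^{30}$ defined over $\Q$. Composition with $g$ doubles the degree of a rational function. So $g$ has no non-constant invariant function, and neither has $f$.

Given $\e>0$, choose $L$ with $(d_L^{\rm gen})^{1/L}>\l-\e$. For all large $l$, the invariant curve $Z_l=\{T_2=T_1^l\}$ meets $V_L$ in a finite set. For such $l$ and for integers $a\ge2$, the point $b=(a,a^l)$ has an infinite orbit contained in $Z_l$. This orbit meets $V_L$ only finitely often. By Proposition \ref{prop:d} and Theorem \ref{thm:height}, the $\Q$-points $x$ above $b$ with $\l-\e<\oa_f(x)<\l$ are Zariski dense in $\pi^{-1}(b)$. These points $b$ are Zariski dense in $\A^2$, and the assertion follows.
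\end{proof}

\begin{remark}
The hypothesis on invariant functions cannot be dropped from Question \ref{q:attain}. If $g$ has a non-constant invariant function, then no $g$-orbit is Zariski dense, and Theorem \ref{thm:main}(3) gives $\oa_f(x)<\l_1(f)$ for every $x\in X_f(\QQ)$.
\end{remark}

\begin{remark}
The adelic form of Conjecture \ref{conj:zdo} in \cite{Xie} asserts that the points with Zariski dense orbit contain a non-empty adelic open set. It gives a positive answer to Question \ref{q:attain} without the Kawaguchi--Silverman conjecture, by the argument of \cite[Remark 4.2]{MX}. Indeed, by \cite[Remark 3.2]{MX}, that open set contains a point $x$ with generic orbit and $\alpha_f(x)\ge\l_1(f)-\e$. By \cite[Theorem 2.2]{Ma}, the arithmetic degree of a generic orbit is $1$ or one of the finitely many ratios $\l_i(f)/\l_{i-1}(f)$. So $\alpha_f(x)=\l_1(f)$ when $\e$ is small. With Corollary \ref{cor:zdo}, this places Question \ref{q:attain} between the adelic form of the conjecture and the conjecture itself.
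\end{remark}

\end{document}
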